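\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\de}{\partial}
\numberwithin{equation}{section}

\title[Smooth foliations of general type]{Smooth foliations of general type on
rationally connected fibrations over abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every odd dimension at least three we construct a projective manifold which
fibers over an abelian surface with rationally connected general fiber, and which
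carries a smooth foliation by curves with nef and big canonical bundle and Zariski
dense very general leaf. Such foliations do not exist on homogeneous manifolds.
The construction also shows that Touzet's conjecture in dimension three implies a
non-rationality statement for quotients of the bidisc. The conjecture itself is not
settled here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A homogeneous compact K\"ahler manifold is the product of a rational homogeneous
manifold and a torus. Its smooth foliations were described by Ghys \cite{Gh} in
codimension one and by Lo Bianco and Pereira \cite{LP} in general. Their results show
that the translations of the torus are responsible for all the foliations that are not
fibrations.

It is natural to ask how much of this survives when the rational homogeneous factor
is replaced by a rationally connected one. In the absence of a torus the expected
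answer is Touzet's conjecture: a smooth foliation on a rationally connected manifold
should be a fibration with rationally connected fibers. It was proved for surfaces by
Brunella \cite{Br}, for weak Fano manifolds by Druel \cite{Dr}, and for codimension one
foliations on threefolds with nef anticanonical bundle by Figueredo \cite{Fi}. We were
unable to prove or disprove it. What we show is that the picture changes completely as
soon as a two-dimensional torus is allowed as a base.

We say that a smooth foliation by curves $\F$ is \emph{of general type} if its
canonical bundle $K_\F=T^*\F$ is nef and big. Touzet's conjecture forbids such
foliations on rationally connected manifolds. They do not exist on a manifold $X$ with
$-K_X$ nef, and in particular on a homogeneous one: the class $c_1(N\F)=K_\F-K_X$ would
be nef and big, while its top power is zero by Bott's vanishing theorem. On a surface,
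Bott's theorem gives $K_\F^2=c_1^2-2c_2$, so they do not exist on blow-ups of ruled or
abelian surfaces either.

The classical examples are Kodaira fibrations, characteristic foliations of ample
divisors in symplectic manifolds, and geodesic foliations on projectivized tangent
bundles of ball quotients. In each case the ambient manifold dominates a positive
dimensional variety of general type.

\subsection{Foliations of general type}
We write $C^{(n)}$ for the $n$-th symmetric power of a curve $C$.

\begin{THM}\label{thm A}
Let $C$ be a smooth projective curve of genus $g\ge2$ and let $n\ge 2$. Then there exist
\begin{enumerate}
\item a projective manifold $X$ of dimension $2n-1$;
\item a surjective morphism $X\to C^{(n)}$ with rationally connected general fiber; and
\item a smooth foliation by curves $\F$ on $X$
\end{enumerate}
such that $K_\F$ is nef and $K_\F^{2n-1}=\frac{(2n)!}{n!}(g-1)^n$. In particular, $\F$
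is of general type.
\end{THM}

\begin{COR}\label{cor B}
If $n\ge g$, then $X$ maps onto the Jacobian of $C$ with rationally connected general
fiber. In particular, in every odd dimension at least three there is a rationally
connected fibration over an abelian surface which carries a smooth foliation of general
type.
\end{COR}

The foliation $\F$ is Hamiltonian. We compactify $(T^*C)^n$ to a Poisson manifold and
take a general symmetric hypersurface of degree one in each momentum. The Poisson
structure degenerates at infinity, but only in directions along which the linear system
is constant. For this reason the characteristic foliation has no singular points. The
stabilizers of the symmetric group act trivially on its tangent bundle, so it remains
smooth on a resolution of the quotient. Details are in Section \ref{S:ham}.

Characteristic foliations of smooth divisors in compact symplectic manifolds were
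studied by Hwang and Viehweg \cite{HV} and by Amerik and Campana \cite{AC}. The Poisson
structure on symmetric powers of the compactified cotangent bundle is familiar from
integrable systems \cite{Hu,Bo}.

\subsection{Dense leaves}
The construction depends on a section $s$ in a finite dimensional vector space $W$.
Our second result shows that the resulting foliations are as transcendental as possible.

\begin{THM}\label{thm C}
For very general $s\in W$, the leaf of $\F$ through a very general point of $X$ is
Zariski dense. In particular, $\F$ has no non-constant rational first integral.
\end{THM}

We specialize to a singular Hamiltonian that can be integrated by quadratures, in the
spirit of Coutinho and Pereira \cite{CP}. The analysis of the limit uses an idea of
Hrushovski and Itai \cite{HI}: the solutions of the equation defined by a general
holomorphic $1$-form on a curve satisfy no unexpected algebraic relations.

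\subsection{Rationally connected threefolds}
In Section \ref{S:further} we replace $C\times C$ by other quotients of the bidisc.
We find that Touzet's conjecture fails in dimension three if some such surface with a
smooth canonical curve has an involution which exchanges the two factors and has
rational quotient. We do not know whether such a surface exists.

\section{Foliations}

\subsection{Smooth foliations by curves}
All varieties are complex. A smooth foliation by curves $\F$ on a manifold $X$ is given
by a line subbundle $T\F\subset TX$. Equivalently, it is given by a line bundle $K_\F$
and a nowhere vanishing section of $TX\otimes K_\F$. A property holds at a \emph{very
general} point if it holds outside a countable union of proper subvarieties.

\subsection{Characteristic foliations}
Let $M$ be a complex manifold with a holomorphic bivector field $\sigma$. The
Hamiltonian vector field of a local function $f$ is $v_f=\sigma(df,\cdot)$.

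\begin{lemma}\label{L:char}
Let $Y\subset M$ be the zero divisor of a section $s$ of a line bundle $H$. Assume that
$v_f(y)\neq0$ for every $y\in Y$, where $f$ is a local expression of $s$ at $y$. Then $Y$
is smooth, and the fields $v_f$ define a smooth foliation by curves $\G$ on $Y$ with
$K_\G=H_{|Y}$.
\end{lemma}

\begin{proof}
The hypothesis implies $df\ne0$ along $Y$, so $Y$ is smooth. Since $v_f(f)=0$, the field
$v_f$ is tangent to $Y$. For a unit $u$ we have $v_{uf}=uv_f$ along $Y$. Hence, writing
$s=fe$ in a local frame $e$ of $H$, the sections $v_f\otimes e$ glue to a nowhere
vanishing section of $TY\otimes H_{|Y}$.
\end{proof}

\subsection{Finite quotients}
We will use the following property of the functorial resolution $\rho\colon X\to Z$ of a
normal variety, see \cite[Corollary 4.7]{GKK}. The morphism $\rho$ is projective, it is an
isomorphism over the smooth locus of $Z$, and every derivation of $\OO_Z$ defined on an
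open set $U$ lifts to a vector field on $\rho^{-1}(U)$.

\begin{lemma}\label{L:quot}
Let $\G$ be a smooth foliation by curves on a projective manifold $Y$, invariant under a
finite group $G$ of automorphisms. Assume that, for every $y\in Y$, the stabilizer of $y$
acts trivially on the line $T_y\G$. Let $\pi\colon Y\to Z=Y/G$ be the quotient and
$\rho\colon X\to Z$ the functorial resolution. Then there is a line bundle $L$ on $Z$ with
$\pi^*L=K_\G$, and $\G$ induces a smooth foliation $\F$ on $X$ with $K_\F=\rho^*L$.
\end{lemma}

\begin{proof}
Let $z\in Z$ and let $U$ be an affine neighborhood of $z$. By hypothesis, the restriction
of $T\G$ to the finite set $\pi^{-1}(z)$ has an invariant section without zeros. Extend it
to the affine variety $\pi^{-1}(U)$ and average over $G$. After shrinking $U$ we obtain an
invariant generator $v$ of $T\G$ on $\pi^{-1}(U)$.

Such a generator is a derivation of $\OO_U$, and the ratio of two of them is an invariant
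unit. They therefore define a line bundle $L^{-1}$ on $Z$, with $\pi^*L^{-1}=T\G$, acting
on $\OO_Z$ by derivations. Lifting these derivations gives a morphism
$\rho^*L^{-1}\to TX$.

It remains to see that this morphism vanishes nowhere. Choose a regular function $t$ on
$\pi^{-1}(U)$ such that $v(t)$ takes the value $1$ at each point of $\pi^{-1}(z)$. Since
$v$ is invariant, the average of $t$ has the same property. We may thus assume that
$t\in\OO_Z(U)$. The lift $\tilde v$ of $v$ satisfies
$\tilde v(t\circ\rho)=v(t)\circ\rho$, and this function equals $1$ on $\rho^{-1}(z)$.
Hence $\tilde v$ has no zero on $\rho^{-1}(z)$.
\end{proof}

\section{Hamiltonian foliations over symmetric powers}\label{S:ham}

Throughout this section and the next, $C$ has genus $g\ge2$ and $n\ge2$.

\subsection{The compactified cotangent bundle}\label{SS:S}
Let $S\to C$ be the $\PP^1$-bundle obtained by adding to $T^*C$ a section at infinity
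$\Delta$. A local coordinate $x$ on $C$ gives coordinates $(x,p)$ on $T^*C$, the point
$(x,p)$ being the covector $p\,dx$. Near $\Delta$ we use $q=1/p$. The canonical Poisson
structure
\[
\sigma_S=\de_p\wedge\de_x=-q^2\,\de_q\wedge\de_x
\]
is holomorphic on $S$ and non-degenerate on $T^*C$.

Let $C_0$ be the zero section, $H_S=\OO_S(C_0)$, and $\lambda$ the canonical section of
$H_S$. For a holomorphic form $\alpha=a(x)dx$ on $C$, the function $a(x)/p$ is globally
defined on $S$ and has at most a simple pole along $C_0$. Hence
$\hat\alpha=(a/p)\lambda$ is a holomorphic section of $H_S$. It vanishes on $\Delta$,
whereas $\lambda$ has no zero on $\Delta$. On $T^*C$, in the local frame $e=\lambda/p$, we
have
\[
\lambda=p\,e,\qquad \hat\alpha=a(x)\,e .
\]
Since $|K_C|$ has no base points, neither has the space
\[
E=\CC\lambda\oplus\{\hat\alpha:\alpha\in H^0(C,K_C)\}\subset H^0(S,H_S).
\]
The bundle $H_S$ has degree one on the fibers of $S\to C$, and $H_S^2=2g-2$.

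\subsection{Symmetric hypersurfaces}
Let $M=S^n$. We endow it with the sum $\sigma$ of the Poisson structures of the factors and
with the line bundle $H=H_S\boxtimes\dots\boxtimes H_S$. This bundle is nef and
\begin{equation}\label{E:vol}
H^{2n}=\frac{(2n)!}{2^n}(2g-2)^n=(2n)!\,(g-1)^n .
\end{equation}
The symmetric group $\mathfrak S_n$ acts on $M$ and on $H$, and it preserves $\sigma$. Let
\[
W=(E^{\otimes n})^{\mathfrak S_n}\subset H^0(M,H).
\]
Given $n$ points of $S$, some $t\in E$ vanishes at none of them, and $t^{\otimes n}$ belongs
to $W$. Thus $W$ has no base points.

\begin{prop}\label{P:smooth}
Let $s\in W$ be general and let $Y$ be its zero divisor. Then $Y$ is smooth and connected,
and it carries a smooth $\mathfrak S_n$-invariant foliation by curves $\G$ with
$K_\G=H_{|Y}$. The stabilizer of every $y\in Y$ acts trivially on $T_y\G$.
\end{prop}

\begin{proof}
The manifold $M$ is the disjoint union of the smooth strata
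\[
M_I=\prod_{i\in I}T^*C\times\prod_{j\notin I}\Delta,\qquad I\subset\{1,\dots,n\}.
\]
By Bertini's theorem, the restriction of $s$ to each stratum is transverse to the zero
section.

Every element of $E$ restricts on $\Delta$ to a constant multiple of $\lambda$. So if we use
$\lambda$ to trivialize $H_S$ on the factors $j\notin I$, the restriction of $s$ to $M_I$
depends only on the factors $i\in I$. Let $y\in Y\cap M_I$ and let $f$ be a local expression
of $s$. By transversality, $df(y)$ is non-zero on the tangent space of some factor $i\in I$.
On that factor $\sigma_S$ is non-degenerate, so the $i$-th component of $v_f(y)$ is non-zero.
By Lemma \ref{L:char}, $Y$ is smooth and carries a smooth foliation $\G$ with
$K_\G=H_{|Y}$. Since $H$ is nef and big we have $H^1(M,H^{-1})=0$, so $Y$ is connected.

Both $s$ and $\sigma$ are invariant. Hence $\G$ is invariant and the isomorphism
$T\G\cong H^{-1}_{|Y}$ is equivariant. Finally, the stabilizer of $y$ acts trivially on the
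fiber $H_y$, because some invariant section does not vanish at $y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm A}}
Let $X$ and $\F$ be obtained by applying Lemma \ref{L:quot} to the foliation of
Proposition \ref{P:smooth}.

The bundle $H$ has multidegree $(1,\dots,1)$ on the fibers $(\PP^1)^n$ of $M\to C^n$. Hence
$Y\to C^n$ is surjective, and by generic smoothness its general fiber is a smooth divisor of
multidegree $(1,\dots,1)$ in $(\PP^1)^n$. This divisor is connected because $n\ge2$, and it is
Fano by adjunction. It is therefore rationally connected.

Over the set of $n$-tuples of distinct points the action of $\mathfrak S_n$ is free. There
$Y/\mathfrak S_n$ is smooth and $\rho$ is an isomorphism. So the induced morphism
$X\to C^{(n)}$ has the same general fiber as $Y\to C^n$.

Since $\pi^*L=H_{|Y}$ is nef, so is $K_\F=\rho^*L$. The map $\pi$ has degree $n!$, so
$K_\F^{2n-1}=H^{2n}/n!$, and we conclude by \eqref{E:vol}. \qed

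\subsection{Proof of Corollary \ref{cor B}}
For $n\ge g$ the Abel--Jacobi map $C^{(n)}\to \mathrm{Pic}^n(C)$ is surjective and its fibers
are projective spaces. The general fiber of $X\to\mathrm{Pic}^n(C)$ is smooth and connected,
and it maps onto a projective space with rationally connected general fiber. By \cite{GHS} it
is rationally connected. For the last assertion take $g=2$. \qed

\section{Foliations with Zariski dense leaves}

\subsection{Specialization}
Let $\mathcal U\subset W\times M$ be the set of pairs $(s,y)$ such that $s(y)=0$ and
$v_f(y)\neq0$ for a local expression $f$ of $s$. As $W$ has no base points, $\mathcal U$ is
open in a vector bundle over $M$, hence irreducible. Each $(s,y)\in\mathcal U$ determines a
germ of leaf through $y$ in the zero divisor $Y_s$ of $s$.

\begin{lemma}\label{L:spec}
Suppose that for some $(s_0,y_0)\in\mathcal U$ the divisor $Y_{s_0}$ is reduced and irreducible
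and the leaf through $y_0$ is Zariski dense in it. Then, for very general $s\in W$, the leaf
through a very general point of $Y_s$ is Zariski dense in $Y_s$.
\end{lemma}

\begin{proof}
Fix an ample line bundle $A$ on $M$. Let $r_m(s,y)$ be the rank of the restriction of
$H^0(M,A^m)$ to the germ of leaf determined by $(s,y)$. Multiples of $s$ restrict to zero, so
\[
r_m(s,y)\le d_m:=h^0(M,A^m)-h^0(M,A^m\otimes H^{-1}).
\]
Equality holds exactly when every section of $A^m$ vanishing on the leaf is divisible by $s$.

In local algebraic trivializations, $r_m(s,y)$ is the rank of the matrix with entries
$v_f^k(\phi_j)(y)$, where $k\ge0$ and $(\phi_j)$ is a basis of $H^0(M,A^m)$. These entries are
regular functions of $(s,y)$. Hence $\mathcal U_m=\{r_m=d_m\}$ is Zariski open in $\mathcal U$.
It contains $(s_0,y_0)$, so it is dense, and by Proposition \ref{P:smooth} it dominates $W$.

For very general $s$, every $\mathcal U_m$ therefore meets the irreducible variety
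$\{s\}\times Y_s$. The leaf through a point lying in all the $\mathcal U_m$ is Zariski dense in
$Y_s$.
\end{proof}

\subsection{A Hamiltonian linear in the momenta}
The Hodge structure $H^1(C,\mathbb Q)$ has only countably many rational substructures. We can
thus choose $\alpha\in H^0(C,K_C)$ such that
\begin{enumerate}
\item[(a)] the zeros of $\alpha$ are simple; and
\item[(b)] $\alpha$ lies in the complexification of no proper sub-Hodge structure of
$H^1(C,\mathbb Q)$.
\end{enumerate}
Choose also $\beta\in H^0(C,K_C)$ having no common zero with $\alpha$. Writing $\alpha=a\,dx$
and $\beta=b\,dx$, let $s_0\in W$ be the section with local expression
\[
\sum_{i=1}^n p_i\prod_{j\ne i}a(x_j)+\prod_{j=1}^n b(x_j).
\]
It does not vanish identically on any component of $M\setminus (T^*C)^n$. On the fibers of
$(T^*C)^n\to C^n$ it is affine linear, and the coefficients of the $p_i$ have no common zero in
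codimension one. Hence $Y_{s_0}$ is reduced and irreducible.

Away from the zeros of $\alpha$, let $z_i$ be a local primitive of $\alpha$ on the $i$-th factor
and put $P_i=p_i/a(x_i)$. The $P_i$ are rational functions on $M$, the $\de_i=\de/\de z_i$ are
commuting rational vector fields on $C^n$, and $\sigma=\sum\de_{P_i}\wedge\de_i$. Set
\[
D=\de_1+\dots+\de_n,\qquad U=\prod_{i=1}^n\frac{\beta}{\alpha}(x_i).
\]
Then $Y_{s_0}$ has equation $P_1+\dots+P_n+U=0$, and its Hamiltonian vector field is
\begin{equation}\label{E:field}
D-\sum_{i=1}^n(\de_iU)\,\de_{P_i}.
\end{equation}

\begin{lemma}\label{L:first}
Every rational function $\phi$ on $C^n$ with $D\phi=0$ is constant.
\end{lemma}

\begin{proof}
Otherwise we may assume that $\psi=\de_1\phi$ is non-zero. We have $D\psi=0$ as well. Let $o$ be a
zero of $\alpha$. By (a) there is a local coordinate $\xi$ at $o$ with $\alpha=d(\xi^2)$. Let
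$x'\in C^{n-1}$ be general. In the coordinates $\xi$ and $w_j=z_j-\xi^2$, $j\ge2$, at $(o,x')$ we
have $2\xi D=\de_\xi$. So $\phi$ and $\psi$ are locally functions of the $w_j$ alone.

It follows that the rational functions $h=\phi(\cdot,x')$ and $h'=\psi(\cdot,x')=dh/\alpha$ on $C$
are even in $\xi$. They generate a proper subfield of $\CC(C)$, which contains the non-constant
function $h$. This subfield corresponds to a morphism $C\to C'$ of degree at least two, and
$g(C')<g$. The form $\alpha=dh/h'$ is the pull-back of a form on $C'$, which is holomorphic
because $\alpha$ is. This contradicts (b).
\end{proof}

\begin{lemma}\label{L:cohom}
If $c_1,\dots,c_n\in\CC$ are not all equal, there is no rational function $\phi$ on $C^n$ with
$D\phi=\sum c_i\de_iU$.
\end{lemma}

\begin{proof}
Suppose that $\phi$ exists. After renumbering and subtracting from $\phi$ a multiple of $U$, we may
assume that $c_1\ne0$ and $c_2=0$. Let $o_1\ne o_2$ be two zeros of $\alpha$, and put
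\[
E_1=\{x_1=o_1\},\qquad E_2=\{x_2=o_2\},\qquad Z=E_1\cap E_2.
\]
Let $\xi$ and $\eta$ be coordinates at $o_1$ and $o_2$ in which $\alpha$ equals $d(\xi^2)$ and
$d(\eta^2)$.

If a function has a pole of order $m\ge1$ along $E_1$, then its image under $D$ has a pole of order
$m+2$, since $\de_1=\frac1{2\xi}\de_\xi$. But
\[
D(\phi-c_1U)=\sum_{j\ne1}(c_j-c_1)\de_jU
\]
has at most a simple pole along $E_1$. Hence $\phi-c_1U$ has no pole along $E_1$. In the same way,
$\phi$ has no pole along $E_2$.

We claim that no polar component $T\neq E_1$ of $\phi$ contains $Z$. Such a $T$ would not be of the
form $\{x_j=\text{const}\}$. So $D$ and $D\phi$ would be holomorphic at its general point, which
forces $T$ to be invariant by $D$. At a general point of $Z$, in the coordinates $\xi$, $\eta$ and
$w_j=z_j-\xi^2$, $j\ge3$, we have
\[
2\xi\eta\, D=\eta\,\de_\xi+\xi\,\de_\eta .
\]
The only invariant curves of this linear saddle through the origin are $\xi=\pm\eta$. Slicing $T$
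by the surfaces $w=\text{const}$, we see that it locally contains one of the hypersurfaces
$\xi=\pm\eta$. Therefore $T=\Gamma\times C^{n-2}$, where $\Gamma\subset C\times C$ is an
irreducible curve through $(o_1,o_2)$ which dominates both factors and on which the two pull-backs
of $\alpha$ agree.

The classes in $H^1(C,\mathbb Q)$ whose two pull-backs to the normalization of $\Gamma$ agree form
a sub-Hodge structure. By (b) it is the whole space. Hence the map $(x,y)\mapsto x-y$ from $\Gamma$
to the Jacobian is constant, that is, $x+o_2\sim y+o_1$ for all $(x,y)\in\Gamma$. These two divisors
are distinct for general $(x,y)$, since $o_1\ne o_2$. Thus $x+o_2$ moves in a pencil for general
$x\in C$, which is impossible when $g\ge2$. The claim follows.

By the claim, $\xi\phi$ is holomorphic near a general point of $Z$. Its restriction to $E_1$ equals
that of $c_1\xi U$, which has a pole along $\eta=0$. This is a contradiction.
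\end{proof}

\subsection{Proof of Theorem \ref{thm C}}
We use two classical facts.
\begin{enumerate}
\item A rational vector field without non-constant rational first integrals has a Zariski dense
integral curve through a very general point \cite{Bon}.
\item (Kolchin--Ostrowski, \cite{Ko}.) Let $k\subset k'$ be differential fields, both with field of
constants $\CC$. If finitely many elements of $k'$ with derivatives in $k$ are algebraically
dependent over $k$, then a non-trivial $\CC$-linear combination of them belongs to $k$.
\end{enumerate}

By Lemma \ref{L:first} and (1), $D$ has a germ of Zariski dense integral curve $\gamma(t)$ whose
coordinates avoid the zeros of $\alpha$. Composition with $\gamma$ embeds the differential field
$k=(\CC(C^n),D)$ into the field $k'$ of germs of meromorphic functions of $t$.

For $i<n$, let $P_i(t)$ be a primitive of $-(\de_iU)(\gamma(t))$, and set
$P_n(t)=-U(\gamma(t))-\sum_{i<n}P_i(t)$. This is an integral curve of \eqref{E:field} contained in
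$Y_{s_0}$. By (2) and Lemma \ref{L:cohom}, applied with $c_n=0$, the germs
$P_1(t),\dots,P_{n-1}(t)$ are algebraically independent over $k$. So the Zariski closure of this
curve has dimension $2n-1$, and it equals $Y_{s_0}$.

By Lemma \ref{L:spec}, for very general $s$ the very general leaf of $\G$ is Zariski dense in
$Y_s$. The dominant map $Y_s\dashrightarrow X$ sends leaves to leaves, so the same holds for
$\F$. \qed

\section{Further examples}\label{S:further}

Let $B$ be a compact surface which is the quotient of the bidisc by a torsion-free lattice
preserving the two factors. Then $\Omega^1_B=K_1\oplus K_2$, the line bundles $K_i$ are nef, and
$K_1\cdot K_2>0$. Let $\tau$ be an involution of $B$ exchanging $K_1$ and $K_2$. Near a fixed point
there are product coordinates in which $\tau(x_1,x_2)=(x_2,x_1)$, so $B/\tau$ is smooth.

\begin{prop}\label{P:bidisc}
Assume that $B$ carries a holomorphic $2$-form $\omega$ with smooth zero divisor and with
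$\tau^*\omega=-\omega$. Then some projective threefold fibered over $B/\tau$ with general fiber
$\PP^1$ carries a smooth foliation of general type.
\end{prop}

\begin{proof}
Let $M\to B$ be the $\PP^1\times\PP^1$-bundle obtained by compactifying each summand of
$T^*B=K_1\oplus K_2$. Locally over $B$ it is a product of two surfaces as in \S\ref{SS:S}, so the
canonical Poisson structure extends to $M$. Let $Z_i=\{p_i=0\}$ and $H=\OO_M(Z_1+Z_2)$. The divisor
$Z_i$ is nef, because its normal bundle is the pull-back of $K_i$. Moreover
$H^4\ge6Z_1^2Z_2^2=6K_1\cdot K_2>0$.

Write $\omega=V\,dx_1\wedge dx_2$, and let $Y$ be the zero divisor of the section of $H$ with local
expression $p_1p_2-V$. We check the hypothesis of Lemma \ref{L:char}.
\begin{itemize}
\item On $T^*B$ the Poisson structure is non-degenerate, and $Y$ is smooth because $\{V=0\}$ is.
\item Where $p_1=\infty$ and $p_2\ne\infty$, the equation of $Y$ is $p_2-Vq_1=0$. The
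$\de_{x_2}$-component of its Hamiltonian field is $1$. The case $p_2=\infty$, $p_1\neq\infty$ is
symmetric.
\item The divisor $Y$ does not meet $\{p_1=p_2=\infty\}$.
\end{itemize}
So $Y$ carries a smooth foliation with canonical bundle $H_{|Y}$. As $H$ is nef and big, $Y$ is
connected and $H_{|Y}$ is nef and big.

The natural lift of $\tau$ to $M$ preserves the Poisson structure. It also preserves our section of
$H$, since $\tau^*\omega=-\omega$. At a fixed point $p_1$ and $p_2$ are both finite or both
infinite. Accordingly $e\otimes e$ or $\lambda\otimes\lambda$ is an invariant local frame of $H$.
Lemma \ref{L:quot} therefore applies. The general fiber of $Y\to B$ is a smooth conic, and the
result follows.
\end{proof}

\begin{cor}
If $B$ has a smooth canonical curve and $B/\tau$ is rational, then Touzet's conjecture is false in
dimension three.
\end{cor}

\begin{proof}
If $B/\tau$ is rational, every holomorphic $2$-form on $B$ is anti-invariant, so Proposition
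\ref{P:bidisc} applies. The resulting threefold is rationally connected by \cite{GHS}. Its foliation
has nef canonical bundle, so it is not a fibration by rational curves.
\end{proof}

When $B$ is covered by a product of curves, the surfaces $B/\tau$ are the semi-isogenous mixed
surfaces of Cancian and Frapporti \cite{CF}. Their lists contain bidisc quotients with $p_g=q=0$,
but all of these are of general type.

\end{document}
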